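\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}

\begin{document}
\title{\bf The fundamental module for the\\ $S_3$-symmetric tridiagonal algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a $Q$-polynomial distance-regular graph with standard module $V$, Terwilliger turned $V^{\otimes 3}$ into a module for an $S_3$-symmetric tridiagonal algebra. This module has a distinguished irreducible submodule $\Lambda$, which he determined for the Hamming graphs. We determine $\Lambda$ for the Johnson graphs, the Grassmann graphs, and the dual polar graphs. For each of these graphs we decide whether $\Lambda$ contains every automorphism-invariant tensor, and whether $\Lambda$ is isomorphic as a vector space to the subconstituent algebra. All four combinations of answers occur. We also show that both of Terwilliger's conjectures about $\Lambda$ are false in every diameter $D\geq 2$, and that exactly one of them is true for translation schemes.
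\end{abstract}

\section{Introduction}
The $S_3$-symmetric tridiagonal algebra $\mathbb T$ was introduced by Terwilliger \cite{S3} as a tool for studying triples of vertices in a distance-regular graph. Its six generators are arranged in a hexagon. Two neighbors in the hexagon obey the tridiagonal relations, and any other two generators commute.

Let $\Gamma$ be a $Q$-polynomial distance-regular graph with vertex set $X$, diameter $D$, standard module $V$, and automorphism group $G$. By \cite[Theorem~5.4]{S3}, the space $V^{\otimes3}$ is a $\mathbb T$-module for suitable values of the parameters of $\mathbb T$. The vector $\sum_{x,y,z\in X}x\otimes y\otimes z$ generates an irreducible submodule $\Lambda$, called fundamental. It lies in the space $\Fix(G)$ of $G$-invariant tensors. For the Hamming graphs $H(D,N)$ with $N\geq3$, it is shown in \cite[Section~11]{S3} that $\Lambda=\Fix(G)$ and $\dim\Lambda=\binom{D+4}{4}$. The hypercubes were later treated by Martin and Terwilliger \cite{MT}, and the cycles by Morales \cite{morales}. In all these cases $\Lambda$ is equal to $\Fix(G)$, and has the same dimension as the subconstituent algebra $T(x)$ of a vertex $x$.
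\medskip

\noindent Our first goal is to find $\Lambda$ for the Johnson, Grassmann, and dual polar graphs. These are the three families proposed in \cite[Problem~12.5]{S3}. Theorems \ref{thm:grass} and \ref{thm:polar} describe $\Lambda$ explicitly, and have the following consequences for $D\geq2$.
\begin{center}
\begin{tabular}{l|cc}
Graph & $\Lambda=\Fix(G)$ & $\dim\Lambda=\dim T(x)$\\ \hline
$J(N,D)$ and $J_q(2D,D)$ & yes & yes\\
$J_q(N,D)$, $2D<N<3D$ & yes & no\\
$J_q(N,D)$, $N\geq3D$ & no (codimension one) & no\\
dual polar, $e\leq1$ & yes & yes\\
dual polar, $e>1$ & no & yes
\end{tabular}
\end{center}
Here $e\in\{0,\frac12,1,\frac32,2\}$ is the usual parameter of a dual polar graph. For these graphs we give a basis for $\Lambda$, and show that $\dim\Lambda$ is the coefficient of $t^D$ in
\begin{align}\label{eq:gf}
\frac{1-t^{2e+1}}{(1-t)^5(1-t^2)}.
\end{align}

\noindent Our second goal is to settle the two conjectures in \cite{S3}, which were confirmed for the cycles in \cite{morales}. According to \cite[Conjecture~12.2]{S3}, the $(h,i,j)$ spectral component of $\Lambda$ vanishes exactly when the Krein parameter $q^h_{i,j}$ does. In \cite[Conjecture~12.3]{S3} bases are proposed for six subspaces of $\Lambda$. We show that both conjectures fail for every twisted Grassmann graph (Theorem \ref{thm:twist}), and hence in every diameter $D\geq2$. For translation schemes the first conjecture is true and the second is false (Theorem \ref{thm:trans}). This answers \cite[Problem~12.4]{S3}.
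\medskip

\noindent Our arguments draw on a good deal of earlier work. The irreducible $T(x)$-modules for the three families are listed in \cite[Example~6.1]{tSub3}. For the Johnson graphs, $T(x)$ is worked out in \cite{LM,LMW,TFIL}. For the Grassmann graphs we use a decomposition of $V$ due to Dunkl \cite{dunkl}, Watanabe \cite{watanabe}, and Liang, Ito, and Watanabe \cite{LIW}. The first row of the table is an easy consequence of these works; we include a proof because the same lemmas are needed for the next two rows. For the dual polar graphs, $T(x)$ is studied in \cite{BCV,boyd}. The form that we attach to a triple of isotropic subspaces is the one used by Wall \cite{wall} and Kashiwara to define the Maslov index; see \cite{KT,matsuki} for classifications of such triples. Our use of the twisted Grassmann graphs rests on a discovery of Bang, Fujisaki, and Koolen \cite{BFK}, that their local spectra depend on the vertex. Already in \cite{S3} these graphs are suggested as a case in which $\Lambda$ and $T(x)$ differ.
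\medskip

\noindent Section 2 fixes the notation, and Section 3 relates $\Lambda$ to $T(x)$. The conjectures are treated in Sections 4, 5, the Johnson and Grassmann graphs in Sections 6, 7, and the dual polar graphs in Sections 8--10. Section 11 has two open problems.

\section{Preliminaries}
General references for distance-regular graphs are \cite{bcn,int}. Throughout, $\Gamma$ is a $Q$-polynomial distance-regular graph with vertex set $X$, distance function $\partial$, diameter $D$, and full automorphism group $G$. Let $A_i$ be the $i$th distance matrix, let $A=A_1$, and let $E_0,\ldots,E_D$ be the primitive idempotents in a $Q$-polynomial order. The Krein parameters are defined by the entrywise products $E_i\circ E_j=|X|^{-1}\sum_hq^h_{i,j}E_h$. They are nonnegative. Moreover $q^h_{i,j}$ is zero if one index exceeds the sum of the other two, and positive if one index equals the sum of the other two.

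We regard $V$ and $V^{\otimes3}$ as the spaces of complex functions on $X$ and $X^3$, with their standard Hermitean forms. The generators of $\mathbb T$ act as self-adjoint maps $A^{(r)},A^{*(r)}$ $(r=1,2,3)$. The map $A^{(r)}$ applies $A$ in the $r$th variable, and $E_i^{(r)}$ applies $E_i$ in that variable. The map $A^{*(r)}$ multiplies by $\theta^*_l$, where $l$ is the distance between the other two variables and $\theta^*_0,\ldots,\theta^*_D$ are the (distinct) dual eigenvalues. Its primitive idempotent for $\theta^*_l$ is $E_l^{*(r)}$.

By \cite[Lemma~9.8]{S3}, $\Lambda$ is the smallest subspace that contains the constants, is invariant under each $A^{(r)}$, and is invariant under multiplication by functions of the three distances. In particular, $\Lambda$ is invariant under permuting the variables, and under summing over a variable. For a subgroup $H$ of $G$, the space $\Fix(H)$ of $H$-invariant functions on $X^3$ is a $\mathbb T$-submodule containing $\Lambda$ \cite[Section~10]{S3}.

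The symbol $\chi(\cdot)$ is $1$ if the enclosed statement is true and $0$ otherwise. We write $[n]=1+q+\cdots+q^{n-1}$, and $\gauss{n}{k}$ for the Gaussian binomial coefficient. We will use the following classical fact, which comes from the representation theory of the quiver $D_4$.

\begin{lemma}\label{lem:three}{\rm(See \cite{gabriel}.)}
Let $x,y,z$ be subspaces of a finite-dimensional vector space. The space is a direct sum of subspaces of dimension one or two, such that each of $x,y,z$ is the sum of its intersections with the summands, and each two-dimensional summand meets $x,y,z$ in three distinct one-dimensional subspaces.
\end{lemma}

\section{How $\Lambda$ is related to the subconstituent algebras}
For $x\in X$ let $E_i^*=E_i^*(x)$ be the diagonal matrix with $(y,y)$-entry $\chi(\partial(x,y)=i)$, and put $A^*(x)=\sum_i\theta^*_iE_i^*$. The subconstituent algebra $T(x)$ is generated by $A$ and $A^*(x)$.

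\begin{definition}
For a polynomial $w$ in two noncommuting variables, let $f_w(x,y,z)$ be the $(y,z)$-entry of $w(A,A^*(x))$. Let $\Lambda'$ be the space of all the functions $f_w$. For $f\in V^{\otimes3}$ let $\sigma_x(f)$ be the matrix with $(y,z)$-entry $f(x,y,z)$.
\end{definition}

\begin{lemma}\label{lem:slice}
We have $\Lambda'\subseteq\Lambda$ and $\sigma_x(\Lambda')=T(x)$. Therefore
\begin{align}\label{eq:chain}
\dim T(x)\leq\dim\Lambda\leq\dim\Fix(G).
\end{align}
If a subgroup $H$ of $G$ is transitive on $X$, then $\sigma_x$ maps $\Fix(H)$ bijectively onto the algebra of matrices that commute with the stabilizer $H_x$. This bijection preserves orthogonality.
\end{lemma}
\begin{proof}
We have $f_1=\chi(y=z)\in\Lambda$. Multiplying $w$ on the left by its first or second variable applies $A^{(2)}$ or $A^{*(3)}$ to $f_w$. So $\Lambda'\subseteq\Lambda$. The other assertions follow from the definitions.
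\end{proof}

\begin{lemma}\label{lem:trace}
For every $w$, the function $(x,y,z)\mapsto\operatorname{tr}w(A,A^*(x))$ lies in $\Lambda$.
\end{lemma}
\begin{proof}
Multiply $f_w$ by $\chi(y=z)$, and sum over $y$ and $z$.
\end{proof}

\section{Two conjectures about $\Lambda$}
In this section we recall the conjectures and consider some graphs with symmetry. By \cite[Section~9]{S3}, $\Lambda$ contains the vectors
\begin{align*}
P_{h,i,j}&=\chi\bigl(\partial(y,z)=h,\ \partial(z,x)=i,\ \partial(x,y)=j\bigr),\\
Q_{h,i,j}&=|X|\sum_{x\in X}E_hx\otimes E_ix\otimes E_jx,
\end{align*}
and $Q_{h,i,j}=0$ if and only if $q^h_{i,j}=0$. Conjectures 12.2 and 12.3 of \cite{S3} assert that every $\Gamma$ satisfies conditions (K) and (B) below, respectively.
\begin{enumerate}
\item[(K)] For $0\leq h,i,j\leq D$, we have $E_h^{(1)}E_i^{(2)}E_j^{(3)}\Lambda=0$ if and only if $q^h_{i,j}=0$.
\item[(B)] The vectors $\{P_{0,i,i}\}_{i=0}^D$ form a basis for $E_0^{*(1)}\Lambda$, the vectors $\{Q_{0,i,i}\}_{i=0}^D$ form a basis for $E_0^{(1)}\Lambda$, and likewise in the second and third positions.
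\end{enumerate}

\begin{lemma}\label{lem:B}
Let $\mathcal B$ consist of the functions $g$ on $X^2$ such that $(x,y,z)\mapsto g(x,y)$ lies in $\Lambda$. Then {\rm(B)} holds if and only if every $g\in\mathcal B$ is a function of $\partial(x,y)$. In particular, {\rm(B)} holds if $\Gamma$ is distance-transitive.
\end{lemma}
\begin{proof}
The space $E_0^{(1)}\Lambda$ consists of the functions $g(y,z)$ with $g\in\mathcal B$. For $f\in\Lambda$, the function $f(x,y,y)=\sum_z\chi(y=z)f(x,y,z)$ lies in $\mathcal B$. So $E_0^{*(1)}\Lambda$ consists of the functions $g(x,y)\chi(y=z)$ with $g\in\mathcal B$. Now observe that $Q_{0,i,i}(x,y,z)=(E_i)_{y,z}$ and $P_{0,i,i}(x,y,z)=(A_i)_{x,y}\chi(y=z)$. The last assertion holds because $\Lambda\subseteq\Fix(G)$.
\end{proof}

We call $\Gamma$ a translation scheme if some abelian subgroup of $G$ acts regularly on $X$.

\begin{theorem}\label{thm:trans}
If $\Gamma$ is a translation scheme, then {\rm(K)} holds. For every $D\geq2$ there is a translation scheme $\Gamma$ of diameter $D$ for which {\rm(B)} fails.
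\end{theorem}
\begin{proof}
Identify $X$ with a regular abelian subgroup $H$. Each $E_iV$ has a basis of characters of $H$. So $E_h^{(1)}E_i^{(2)}E_j^{(3)}\Fix(H)$ has a basis consisting of the tensors $\xi\otimes\xi'\otimes\xi''$, where $\xi\in E_hV$, $\xi'\in E_iV$, $\xi''\in E_jV$ are characters with $\xi\xi'\xi''=1$. By the orthogonality of characters, the sum of this basis is $|X|Q_{h,i,j}$. Thus the basis is empty if $q^h_{i,j}=0$. Since $Q_{h,i,j}\in\Lambda\subseteq\Fix(H)$, we get (K).

The Shrikhande graph is the Cayley graph of $\mathbb Z_4^2$ for the elements $\pm(1,0)$, $\pm(0,1)$, $\pm(1,1)$. Let $\Gamma$ be its Cartesian product with $D-2$ copies of $K_4$. This Doob graph is a translation scheme on $\mathbb Z_4^D$. It has the intersection numbers of $H(D,4)$ \cite[Section~9.2]{bcn}, so it is $Q$-polynomial. Put
\begin{align*}
g(x,y)=\sum_{z\in X}A_{x,z}A_{y,z}\sum_{z'\in X}A_{z,z'}A_{x,z'}A_{y,z'}.
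\end{align*}
Then $g\in\mathcal B$, and $g(x,y)$ counts the ordered pairs of adjacent common neighbors of $x,y$. The vertices $y=(2,0,0,\ldots,0)$ and $y'=(2,1,0,\ldots,0)$ are at distance two from $0$, while $g(0,y)=0$ and $g(0,y')=2$. Apply Lemma \ref{lem:B}.
\end{proof}

A complete graph is a distance-transitive translation scheme, so (K) and (B) hold for $D=1$. From now on we assume $D\geq2$.

\section{The twisted Grassmann graph}
Let $q$ be a prime power, and fix a hyperplane $H$ of $\mathbb F_q^{2D+1}$. Let $X'$ consist of the $(D+1)$-dimensional subspaces not contained in $H$, and let $X''$ consist of the $(D-1)$-dimensional subspaces of $H$. In this section $\Gamma$ has vertex set $X'\cup X''$, with $x,y$ adjacent whenever $\dim x+\dim y-2\dim(x\cap y)=2$. Van Dam and Koolen \cite{DK} showed that $\Gamma$ is distance-regular, with the intersection numbers of $J_q(2D+1,D)$. So $\Gamma$ is $Q$-polynomial, with $\theta_1=q^2[D-1][D]-1$ the eigenvalue of $A$ on $E_1V$.

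The local graph at $x$ is the subgraph induced on the neighbors of $x$. Its spectrum is found in \cite{BFK}. We give a short proof of the part that we need.

\begin{lemma}\label{lem:local}
The scalar $q[D]-1$ is an eigenvalue of the local graph at $x$ if and only if $x\in X'$.
\end{lemma}
\begin{proof}
Let $C$ be the adjacency matrix of the local graph. Two distinct neighbors $y,y'$ of $x$ that have the same dimension as $x$ are adjacent if and only if $x\cap y=x\cap y'$ or $x+y=x+y'$.

Let $x\in X'$ and $x_0=x\cap H$. The neighbors of $x$ in $X''$ are the $[D]$ hyperplanes $k$ of $x_0$, and these form a clique. Each $k$ lies in $q$ hyperplanes $p\neq x_0$ of $x$. For each such $p$ and each of the $[D]$ possible values of $x+y$, there are $q$ neighbors $y\in X'$ with $x\cap y=p$. Pick a nonzero function $g$ on the hyperplanes of $x_0$ with sum zero. Put $v(k)=qg(k)$. For a neighbor $y\in X'$ put $v(y)=g(y\cap x_0)$ if $y\not\supseteq x_0$, and $v(y)=0$ otherwise. At these three kinds of vertices, $(C+I)v$ takes the values
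\begin{align*}
q^2[D]g(k),\qquad (q+q[D]-q)\,g(y\cap x_0),\qquad 0.
\end{align*}
Thus $(C+I)v=q[D]v$.

Let $x\in X''$. Call $(x+y)\cap H$ the direction of the neighbor $y$. There are $[D+1]$ directions, and the neighbors with a given direction form a clique. Write $C+I=R+M$, where $R_{y,y'}$ is $1$ if $y,y'$ have the same direction and $0$ otherwise. The graph with adjacency matrix $M$ has no edges between $X'$ and $X''$. On $X''$ it is a disjoint union of complete multipartite graphs with $[D+1]$ parts of size $q$. On $X'$ it is the intersection graph of the lines in an affine space of dimension $D+1$. There $M=U^{\mathsf T}U-qI$, where the point-line incidence matrix $U$ satisfies $UU^{\mathsf T}=q[D]I+J$ and $J$ is the all-ones matrix. Hence the eigenvalues of $M$ are among
\begin{align*}
0,\qquad -q,\qquad q[D]-q,\qquad q^2[D].
\end{align*}
Each vertex has $q$ neighbors with respect to $M$ in every direction but its own. So $M$ commutes with $R$, and the eigenvalues of $M$ on the image of $R$ are $q^2[D]$ and $-q$. On that image $R$ acts as $q^D+q[D-1]=q[D]$. Therefore $q[D]$ is not an eigenvalue of $R+M$ on the image or on the kernel of $R$.
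\end{proof}

\begin{theorem}\label{thm:twist}
For every $D\geq2$ and every prime power $q$, the twisted Grassmann graph violates both {\rm(K)} and {\rm(B)}. In fact, whenever $h=i+j+1\leq D$,
\begin{align*}
q^h_{i,j}=0,\qquad\qquad E_h^{(1)}E_i^{(2)}E_j^{(3)}\Lambda\neq0.
\end{align*}
\end{theorem}
\begin{proof}
Pick a polynomial $p$ that is $1$ at $q[D]-1$ and $0$ at every other eigenvalue of every local graph. The trace of $E_1^*p(E_1^*AE_1^*)E_1^*$ is the multiplicity of $q[D]-1$ in the local graph at $x$. By Lemma \ref{lem:local} it is zero on $X''$ and positive on $X'$. It is constant on $X'$, since the stabilizer of $H$ in $GL_{2D+1}(q)$ is transitive on $X'$. Let $v$ be the characteristic function of $X''$ and put $u=v-E_0v\neq0$. By Lemma \ref{lem:trace}, the function $(x,y,z)\mapsto u(x)$ lies in $\Lambda$. As $u$ is not constant, (B) fails by Lemma \ref{lem:B}.

A vertex in $X'$ has $[D]$ neighbors in $X''$, and a vertex in $X''$ has $q[D-1][D+1]=\theta_1+[D]$ of them. Hence $Au=\theta_1u$. The function $f=u(x)(E_i)_{x,y}(E_j)_{x,z}$ lies in $\Lambda$, and is fixed by $E_i^{(2)}E_j^{(3)}$. We have
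\begin{align*}
\Vert E_h^{(1)}f\Vert^2=u^{\mathsf T}(E_h\circ E_i\circ E_j)u
=|X|^{-2}\Vert u\Vert^2\sum_{l=0}^Dq^l_{i,j}q^1_{h,l}.
\end{align*}
Every term is nonnegative, and the term with $l=i+j$ is positive. Finally, $q^h_{i,j}=0$ since $h>i+j$.
\end{proof}

\section{The Johnson graphs and the Grassmann graphs}
In this section and the next, $N\geq2D$ and $\Gamma=J_q(N,D)$. The vertices are the $D$-dimensional subspaces of $\cV=\mathbb F_q^N$, and $\partial(x,y)=D-\dim(x\cap y)$. We include the Johnson graph $J(N,D)$ as the case $q=1$, reading subset, union, cardinality for subspace, sum, dimension. Let $G_0$ be the subgroup of $G$ induced by $GL(\cV)$, or by $S_N$ if $q=1$.

\begin{definition}
The {\it profile} of $(x,y,z)\in X^3$ is the sequence $(h,i,j;a,b)$, where $h=\partial(y,z)$, $i=\partial(z,x)$, $j=\partial(x,y)$, and
\begin{align*}
a=D-\dim(x\cap y\cap z),\qquad\quad b=\dim(x+y+z)-D.
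\end{align*}
\end{definition}

\begin{lemma}\label{lem:profile}
The profiles are the sequences of natural numbers such that
\begin{align*}
h,i,j\leq a\leq D,\qquad h,i,j\leq b\leq N-D,\qquad a+b\leq h+i+j,
\end{align*}
with $a+b=h+i+j$ if $q=1$. The space $\Fix(G_0)$ consists of the functions of the profile. If $N>2D$ then $\Fix(G)=\Fix(G_0)$. If $N=2D$ then $\Fix(G)$ consists of the functions of the profile that are symmetric in $a,b$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:three}. There are $D-a$ one-dimensional summands contained in all of $x,y,z$, and $N-D-b$ contained in none. There are $a-h$, $a-i$, $a-j$ contained in all but $x$, $y$, $z$ respectively, and $b-h$, $b-i$, $b-j$ contained in just $x$, $y$, $z$ respectively. There are $h+i+j-a-b$ two-dimensional summands, and these are absent for $q=1$. This gives the first two assertions. By \cite[Theorems~9.1.2,~9.3.1]{bcn}, $G$ is generated by $G_0$, the field automorphisms, and a duality if $N=2D$. Field automorphisms preserve profiles, and a duality swaps $a,b$.
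\end{proof}

\begin{theorem}\label{thm:grass}
For $\Gamma=J_q(N,D)$ with $N\geq2D\geq4$ and $x\in X$, the following hold.
\begin{enumerate}
\item[\rm(i)] If $q=1$ or $N=2D$, then $\Lambda=\Fix(G)$ and $\sigma_x$ is a bijection $\Lambda\to T(x)$.
\item[\rm(ii)] If $q>1$ and $2D<N<3D$, then $\Lambda=\Fix(G)$.
\item[\rm(iii)] If $q>1$ and $N\geq3D$, then $\Lambda$ consists of the $f\in\Fix(G)$ such that
\begin{align}\label{eq:hyper}
\sum_{t=0}^D(-1)^tq^{\binom t2}\gauss Dt f(D,D,D;D,D+t)=0.
\end{align}
\end{enumerate}
In cases {\rm(ii)} and {\rm(iii)} we have $\dim T(x)<\dim\Lambda$.
\end{theorem}

We prove (i) in this section, and the rest in Section 7. Fix $x\in X$ and write $T=T(x)$.

\begin{definition}
For natural numbers $\alpha,\beta,\rho$, with $\rho=0$ if $q=1$, put
\begin{align*}
r=\rho+\max(\alpha,\beta),\qquad\quad s=\min(D-\alpha,N-D-\beta).
\end{align*}
We call $(\alpha,\beta,\rho)$ a {\it label} whenever $r\leq s$. In this case, for $r\leq i\leq s$ put
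\begin{align*}
\xi_i&=q^{i+\alpha}[D-i-\alpha][i-\rho-\alpha+1],\\
\zeta_i&=q^{i+\beta}[i-\rho-\beta][N-D-i-\beta+1].
\end{align*}
\end{definition}

The next lemma is known \cite{dunkl,LIW,watanabe}. To fix the normalization we derive it, using characters as in \cite{srinivasan,TW}.

\begin{lemma}\label{lem:modules}
The space $V$ is an orthogonal direct sum of nonzero subspaces $V_{\alpha\beta\rho}$, one for each label, which are invariant under the stabilizer of $x$ in $G_0$. Each $V_{\alpha\beta\rho}$ is a direct sum of copies of an irreducible $T$-module $W_{\alpha\beta\rho}$. This module has a basis $w_i\in E_i^*V$ $(r\leq i\leq s)$ with
\begin{align*}
E_i^*Aw_i=(\xi_i+\zeta_i-[D])w_i.
\end{align*}
With the eigenvalues of $A$ in decreasing order, the least $l$ such that $E_lW_{\alpha\beta\rho}\neq0$ is $\alpha+\beta+\rho$.
\end{lemma}
\begin{proof}
On the vector space with basis a subspace lattice of rank $n$, let $L$ send each subspace to the sum of its hyperplanes. This vector space is an orthogonal direct sum of $\alpha$-strings, and each $\alpha$ with $0\leq\alpha\leq n/2$ occurs \cite{srinivasan,uniform}. An $\alpha$-string has an orthonormal basis $v_\alpha,\ldots,v_{n-\alpha}$, with $v_l$ supported in rank $l$ and
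\begin{align*}
Lv_l=\bigl(q^\alpha[l-\alpha][n-l-\alpha+1]\bigr)^{1/2}v_{l-1}.
\end{align*}
The sum of the $\alpha$-strings is canonical, since it is generated under $L^{\mathsf T}$ by the kernel of $L$ in rank $\alpha$. For the lattice of $\cV$ we have $A=L^{\mathsf T}L-[D]I$ in rank $D$, so $E_lV$ is the rank $D$ part of the sum of the $l$-strings.

Assume $q>1$, and identify $\cV/x$ with a complement of $x$. The subspaces $y$ of $\cV$ with given $y_1=y\cap x$ and $y_2=(y+x)/x$ correspond to the linear maps $\varphi:y_2\to x/y_1$. Fix a nontrivial additive character $\varepsilon$ of $\mathbb F_q$. For a linear map $\psi:x\to\cV/x$ with $y_1\subseteq\ker\psi$ and $\operatorname{im}\psi\subseteq y_2$, let $e_\psi(y_1,y_2)$ be the function $\varphi\mapsto\varepsilon(\operatorname{tr}\psi\varphi)$, divided by its norm. These vectors form an orthonormal basis. Comparing the sizes of the spaces of maps $\varphi$, we get
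\begin{align*}
Le_\psi(y_1,y_2)=q^{(\dim y_2)/2}\sum_{y_1'}e_\psi(y_1',y_2)+q^{(D-\dim y_1)/2}\sum_{y_2'}e_\psi(y_1,y_2'),
\end{align*}
where $y_1'$ runs over the hyperplanes of $y_1$, and $y_2'$ over the hyperplanes of $y_2$ that contain $\operatorname{im}\psi$. For $q=1$ the same formula holds with $\psi=0$ only, and $e_0(y_1,y_2)=y_1\cup y_2$.

For a fixed $\psi$ of rank $\rho$, these vectors span the tensor product of the spaces for two lattices, of ranks $D-\rho$ and $N-D-\rho$. The product of an $\alpha$-string $\{v_l\}$ and a $\beta$-string $\{v'_l\}$ is invariant under $L$ and $L^{\mathsf T}$. It meets $V$ in the span of the vectors $w_i=v_{D-i}\otimes v'_{i-\rho}$ $(r\leq i\leq s)$. We have
\begin{align*}
Lw_i=\xi_i^{1/2}\,v_{D-i-1}\otimes v'_{i-\rho}+\zeta_i^{1/2}\,v_{D-i}\otimes v'_{i-\rho-1}.
\end{align*}
So $L^{\mathsf T}L$ is tridiagonal on this span, with diagonal entries $\xi_i+\zeta_i$ and nonzero off-diagonal entries $(\xi_i\zeta_{i+1})^{1/2}$. For a label, the span is therefore an irreducible $T$-module $W_{\alpha\beta\rho}$, and every label occurs. The lowest rank in the product of the two strings is $\alpha+\beta+\rho\leq D$, which gives the last assertion.

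Let $V_{\alpha\beta\rho}$ be the sum of the modules with the given label. For $q>1$ the stabilizer of $x$ is generated by ${\rm Hom}(\cV/x,x)$, which acts by a character for each $\psi$, and by $GL(x)\times GL(\cV/x)$, which induces isomorphisms among the lattices. For $q=1$ it acts by automorphisms of the two lattices. So it preserves $V_{\alpha\beta\rho}$.
\end{proof}

\begin{lemma}\label{lem:iso}
Suppose two distinct labels give isomorphic $T$-modules. If $N=2D$, assume that both labels have $\alpha\leq\beta$. Then $q>1$, $N>2D$, and the modules have dimension one.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:modules} the labels share $r$, $s$, $\xi_r+\zeta_r$, and $m=\min(\alpha,\beta)=\alpha+\beta+\rho-r$. Put $d=s-r$ and $n=N-2D$. If $n=0$ then $\alpha=m$ and $\beta=D-s$, so the labels agree. Thus $n>0$. A label with $\alpha>\beta$ has $\alpha=D-s$, so at most one of the two is of this kind.

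A label with $\alpha\leq\beta$ has $\xi_r+\zeta_r=q^{r+m}[D-r-m][\beta-m+1]$, and $D-r-m\geq d$. Suppose both labels are of this kind. They differ in $\beta$, so $d=0$. They also differ in $\rho$, so $q>1$.

Otherwise the labels are $(m+c,m,\rho)$ with $c>0$, and $(m,\beta,\rho')$. Then $s=D-m-c$, which forces $\beta=m+c+n$. Hence $\rho\neq\rho'$ and $q>1$. The two values of $q^{-r-m}(\xi_r+\zeta_r)$ are
\begin{align*}
q^c[d]+[c][n+d+c+1],\qquad\quad[d+c][n+c+1].
\end{align*}
They differ by $q^{c+1}[d][n]$, so $d=0$.
\end{proof}

\begin{lemma}\label{lem:count}
We have $\dim\Fix(G)=\sum(\dim W_{\alpha\beta\rho})^2$. The sum is over all labels if $N>2D$, and over those with $\alpha\leq\beta$ if $N=2D$.
\end{lemma}
\begin{proof}
Given a label and integers $i,j$ with $r\leq i,j\leq s$, put
\begin{align*}
h=\alpha+\beta+\rho+|i-j|,\qquad a=\alpha+\max(i,j),\qquad b=\beta+\max(i,j).
\end{align*}
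Then $\rho=h+i+j-a-b$. By Lemma \ref{lem:profile} this is a bijection onto the set of profiles, and $\alpha\leq\beta$ corresponds to $a\leq b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grass}{\rm(i)}]
The modules in Lemma \ref{lem:count} are mutually nonisomorphic by Lemma \ref{lem:iso}. So $\dim T\geq\dim\Fix(G)$, and equality holds throughout \eqref{eq:chain}.
\end{proof}

\section{The Grassmann graph $J_q(N,D)$ with $N>2D$}
In this section $q>1$ and $N>2D$. Let $W$ be the orthogonal complement of $\Lambda$ in $\Fix(G)$. It is a $\mathbb T$-submodule, and it is invariant under permuting the variables. Our task is to find $W$.

\begin{lemma}\label{lem:equi}
Every $f\in W$ is supported on the profiles with $h=i=j$.
\end{lemma}
\begin{proof}
Let $\Pi_{\alpha\beta\rho}$ be the projection onto $V_{\alpha\beta\rho}$. By Lemmas \ref{lem:slice} and \ref{lem:modules}, the spaces $T\Pi_{\alpha\beta\rho}$ are mutually orthogonal subspaces of $\sigma_x(\Fix(G))$, of dimensions $(s-r+1)^2$. By Lemma \ref{lem:count} they span it. If $r<s$ then $V_{\alpha\beta\rho}$ is an isotypic component of the $T$-module $V$ by Lemma \ref{lem:iso}, so $T\Pi_{\alpha\beta\rho}\subseteq T$. As $\sigma_x(f)$ is orthogonal to $T$, it is a linear combination of the $\Pi_{\alpha\beta\rho}$ with $r=s$. Hence $f(x,y,z)=0$ unless $\partial(x,y)=\partial(x,z)$. Now permute the variables.
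\end{proof}

\begin{lemma}\label{lem:move}
Let $(x,y,z)$ have profile $(h,i,j;a,b)$ with $j\geq1$. Consider the neighbors $x'$ of $x$ with $\partial(x',y)=j-1$, and let $(h,i',j-1;a',b')$ be the profile of $(x',y,z)$. The number of $x'$ with given $a',b'$ is $\pi(a,a')\pi(b,b')$, where
\begin{align*}
\pi(c,c-1)=[c-h],\qquad\quad\pi(c,c)=[j]-[c-h],
\end{align*}
and all other values of $\pi$ are zero. Moreover $i'\leq i+1-(a-a')-(b-b')$.
\end{lemma}
\begin{proof}
Put $H=x\cap x'$ and $P=x+x'$. Here $H$ can be any of the $[j]$ hyperplanes of $x$ that contain $x\cap y$. Independently, $P$ can be any of the $[j]$ subspaces of $x+y$ that contain $x$ as a hyperplane. These determine $x'=H+(P\cap y)$. Since $x'\cap y=P\cap y$, we have $a'=a-1$ if $P\subseteq x+(y\cap z)$, and $a'=a$ otherwise. There are $[a-h]$ such $P$. Since $x'+y=H+y$, we have $b'=b-1$ if $H\supseteq x\cap(y+z)$, and $b'=b$ otherwise. There are $[b-h]$ such $H$. These descriptions also show that $\dim(H\cap z)\geq\dim(x\cap z)-1+(b-b')$ and $\dim(x'\cap z)\geq\dim(H\cap z)+(a-a')$.
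\end{proof}

\begin{proposition}\label{prop:upper}
If $W\neq0$, then $N\geq3D$ and $\Lambda$ is the hyperplane \eqref{eq:hyper} of $\Fix(G)$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:equi}, $W$ is spanned by functions $f\neq0$ supported on the profiles $(m,m,m;a,b)$ for a single $m$. Take such an $f$. We have $m\geq1$, since $P_{0,0,0}\in\Lambda$. Let $\mu(a,b)$ be the sum of $f$ over the triples with profile $(m,m,m;a,b)$. On the support of $\mu$ we have $a,b\geq m$ and $a+b\leq3m$.

By Lemma \ref{lem:equi}, $A^{(1)}f$ vanishes wherever $h\neq j$. Sum it over the triples that have $h=m$, $j=m-1$, and last two profile entries $a',b'$. By Lemma \ref{lem:move} with $h=j=m$,
\begin{align}\label{eq:rec}
\sum_{a,b}\mu(a,b)\pi(a,a')\pi(b,b')=0.
\end{align}
Let $(a',b')$ be maximal in the support of $\mu$ for the componentwise order. Then \eqref{eq:rec} gives $([m]-[a'-m])([m]-[b'-m])=0$. Therefore
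\begin{align}\label{eq:max}
\text{each maximal point of the support of $\mu$ is $(m,2m)$ or $(2m,m)$.}
\end{align}

Suppose $m<D$. Evaluate $A^{(1)}f$ at a triple with profile $(m,m,m+1;a,b)$, where $a+b=3m+1$. In Lemma \ref{lem:move} we have $a'+b'\leq2m+i'$ by Lemma \ref{lem:profile}, so $i'=m+1-(a-a')-(b-b')$. Thus $i'=m$ precisely when $(a',b')$ is $(a-1,b)$ or $(a,b-1)$. Both cases occur, since $m+1\leq a,b\leq2m$. Hence $\mu(a-1,b)$ and $\mu(a,b-1)$ are both zero or both nonzero. If $\mu(m,2m)\neq0$, take $(a,b)=(m+1,2m)$ to get $\mu(m+1,2m-1)\neq0$. If $\mu(2m,m)\neq0$, take $(a,b)=(2m,m+1)$ to get $\mu(2m-1,m+1)\neq0$. These profiles exist because $m<D$. In both cases \eqref{eq:max} forces $m=1$, and we have $\mu(1,2)\neq0$. As $N-D\geq3$, there is a triple with profile $(1,2,2;2,3)$. By Lemma \ref{lem:move}, the value of $A^{(1)}f$ there is $[2]f(1,1,1;1,2)\neq0$. This contradicts Lemma \ref{lem:equi}.

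So $m=D$, and $a=D$ on the support of $\mu$. By \eqref{eq:max} we have $\mu(D,2D)\neq0$, whence $N\geq3D$. Now \eqref{eq:rec} reads
\begin{align*}
q^t[D-t]\,\mu(D,D+t)+[t+1]\,\mu(D,D+t+1)=0\qquad(0\leq t<D).
\end{align*}
Thus $\mu(D,D+t)$ is proportional to $(-1)^tq^{\binom t2}\gauss Dt$. So $\dim W=1$, and \eqref{eq:hyper} expresses orthogonality to $W$.
\end{proof}

\begin{proposition}\label{prop:lower}
If $N\geq3D$, then $W\neq0$.
\end{proposition}
\begin{proof}
The functions $f\in\Fix(G)$ supported on the profiles $(D,D,D;D,D+t)$ form a space of dimension $D+1$. Require that $\sum_{x\supset H}f(x,y,z)=0$ for all $y,z\in X$ and all subspaces $H$ of dimension $D-1$. This is automatic unless $H,y,z$ meet pairwise in $0$. In that case, by Lemma \ref{lem:three} the condition depends only on $\dim(H\cap(y+z))\in\{0,\ldots,D-1\}$. So we have imposed at most $D$ linear conditions, and there is a solution $f\neq0$.

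We have $A^{(1)}f=-[D]f$. Since $f$ is symmetric in its variables, the same holds for $A^{(2)}$ and $A^{(3)}$. Thus $\mathbb Cf$ is a $\mathbb T$-submodule. Its orthogonal complement is a $\mathbb T$-submodule that contains the constants, and therefore contains $\Lambda$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:grass}]
Parts (ii) and (iii) follow from Propositions \ref{prop:upper} and \ref{prop:lower}. Put $c=\min(D,N-2D)$. By Lemma \ref{lem:modules}, the labels $(0,\beta,D-\beta)$ with $0\leq\beta\leq c$ give one-dimensional $T$-modules contained in $E_D^*V\cap E_DV$. These are mutually isomorphic, so $\dim T\leq\dim\Fix(G)-c$ by Lemma \ref{lem:count}. We have $c\geq1$ in case (ii), and $c=D\geq2$ in case (iii). So $\dim T<\dim\Lambda$.
\end{proof}

For example, if $q>1$, $D=2$, and $N\geq6$, then the three dimensions in \eqref{eq:chain} are $20$, $21$, $22$.

\section{The dual polar graphs}
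In Sections 8--10, $\cV$ is a vector space over $\mathbb F_q$ of dimension $2D+\epsilon$, with one of the following nondegenerate forms of Witt index $D$.
\begin{center}
\begin{tabular}{c|ccc|c|cc}
Form & \multicolumn{3}{c|}{quadratic} & symplectic & \multicolumn{2}{c}{Hermitean}\\
Type & $D_D$ & $B_D$ & ${}^2D_{D+1}$ & $C_D$ & ${}^2A_{2D-1}$ & ${}^2A_{2D}$\\ \hline
$\epsilon$ & $0$ & $1$ & $2$ & $0$ & $0$ & $1$\\
$e$ & $0$ & $1$ & $2$ & $1$ & $1/2$ & $3/2$
\end{tabular}
\end{center}
A subspace is isotropic if the form vanishes on it. The vertices of the dual polar graph $\Gamma$ are the maximal isotropic subspaces, and $\partial(x,y)=D-\dim(x\cap y)$ \cite[Section~9.4]{bcn}. For even $q$ the graphs of types $B_D$ and $C_D$ are isomorphic, so in the symplectic case we take $q$ odd. Let $B$ denote the symplectic or Hermitean form, or the bilinear form associated with the quadratic form $Q$.

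We recall three standard facts. For $y,z\in X$, the form $B$ pairs $y/(y\cap z)$ and $z/(y\cap z)$ perfectly. For $x\in X$ and an isotropic subspace $u$ of dimension $l$, the number of neighbors of $x$ that contain $u$ is $q^e[D-l]$ if $u\subseteq x$, is $1$ if $u\cap x$ is a hyperplane of $u$, and is $0$ otherwise. By Witt's theorem \cite[Theorem~7.4]{taylor}, an isometry between subspaces that meet the radical of $B$ trivially extends to an isometry of $\cV$.

\begin{definition}
The {\it profile} of $(x,y,z)\in X^3$ is now the sequence $d=(d_1,\ldots,d_5)$ with sum $D$ such that $d_1=\dim(x\cap y\cap z)$ and
\begin{align*}
d_1+d_2=\dim(y\cap z),\quad d_1+d_3=\dim(z\cap x),\quad d_1+d_4=\dim(x\cap y).
\end{align*}
\end{definition}

Write each $v\in y+z$ as $v_y+v_z$ with $v_y\in y$ and $v_z\in z$. Since $y\cap z$ is orthogonal to $y+z$, the form $\kappa(v,v')=B(v_y,v'_z)$ on $y+z$ is well defined. On the isotropic subspace $x\cap(y+z)$ we also have $\kappa(v,v')=-B(v_z,v'_y)$. So $\kappa$ induces a form on
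\begin{align*}
K=K(x,y,z)=\frac{x\cap(y+z)}{(x\cap y)+(x\cap z)}.
\end{align*}
We call this the {\it Maslov form} of the triple. It is symmetric in the symplectic case and skew-Hermitean in the Hermitean case. In the quadratic case it is alternating, because $\kappa(v,v)=Q(v)$. By its {\it class} we mean its isometry class up to scalar multiples.

\begin{definition}
Let $\eta_k(x,y,z)$ be the number of $k$-dimensional subspaces of $K$ on which $\kappa$ vanishes. Let $F_{d,k}$ be the function equal to $\eta_k$ on the triples with profile $d$, and zero elsewhere. Let $\cF$ be the span of all the $F_{d,k}$. Let $\lambda_n$ be the number of integers $m$ such that $0\leq m\leq\min(n,2e)$ and $n-m$ is even.
\end{definition}

\begin{theorem}\label{thm:polar}
For a dual polar graph with $D\geq2$, the following hold.
\begin{enumerate}
\item[\rm(i)] The space $\Lambda$ has a basis consisting of the functions $F_{d,k}$, where $d_1,\ldots,d_5$ are natural numbers with sum $D$ and $0\leq k<\lambda_{d_5}$. Its dimension is the coefficient of $t^D$ in \eqref{eq:gf}.
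\item[\rm(ii)] For $x\in X$, the map $\sigma_x$ is a bijection $\Lambda\to T(x)$.
\item[\rm(iii)] If $e\leq1$ then $\Lambda=\Fix(G)$. If $e>1$ then $\Lambda$ is not closed under pointwise multiplication, and so $\Lambda\neq\Fix(G)$.
\end{enumerate}
\end{theorem}

The proof ends in Section 10. We first describe the Maslov forms.

\begin{lemma}\label{lem:sym}
Each $\eta_k$ is symmetric in $x,y,z$.
\end{lemma}
\begin{proof}
We may identify $K$ with the space of $(v_1,v_2,v_3)\in x\times y\times z$ with sum zero, modulo the span of those with a zero coordinate. Then $\kappa$ becomes $B(v_2,v'_3)$. The matrix $(B(v_r,v'_s))_{r,s}$ has zero diagonal, zero row sums, and zero column sums. So its six off-diagonal entries agree up to sign.
\end{proof}

\begin{lemma}\label{lem:forms}
For a triple with profile $d$, the integer $n=d_5$ is nonnegative, and $\eta_k=0$ for $2k>n$. Write $\dim K=n-\rho$, and let $\nu$ be the dimension of the radical of $K$. Then
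\begin{align}\label{eq:rn}
0\leq\nu\leq\rho\leq\epsilon.
\end{align}
Conversely, for natural numbers $d_1,\ldots,d_5$ with sum $D$, every form of the appropriate kind that satisfies \eqref{eq:rn} is the Maslov form of a triple with profile $d$. If $e\leq1$, then the profile and the class of the Maslov form determine the $G$-orbit of a triple.
\end{lemma}
\begin{proof}
Suppose $0\neq v\in y\cap z$. Pick an isotropic vector $v'$ with $B(v,v')=1$, taking $v'\in x$ if $v\notin x$. Each of $x,y,z$ is the sum of its intersections with the hyperbolic plane $\langle v,v'\rangle$ and with the orthogonal complement of this plane. Repeating this for each pair among $x,y,z$, we split off $d_1+d_2+d_3+d_4$ hyperbolic planes. The configuration in these planes is determined by $d$ up to isometry, and contributes nothing to $K$. So we may assume that $x,y,z$ have dimension $n$ and meet pairwise in $0$.

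Now $\cV=y\oplus z\oplus\cV_0$, where $\cV_0=(y+z)^\perp$ is anisotropic of dimension $\epsilon$. For $v\in x$ write $v=v_y+v_z+\phi(v)$ accordingly. The maps $v\mapsto v_y$ and $v\mapsto v_z$ are bijective, so the form $S(v,v')=B(v_y,v'_z)$ on $x$ is nondegenerate. The isotropy of $x$ means that
\begin{align}\label{eq:S}
S(v,v)=-Q(\phi v),\qquad\text{or}\qquad S(v,v')+\overline{S(v',v)}=-B(\phi v,\phi v')
\end{align}
in the quadratic or Hermitean case, and that $S$ is symmetric in the symplectic case. Conversely, each such pair $S,\phi$ comes from a triple, which is unique up to isometry. We have $K=\ker\phi$ and $\kappa=S|_K$. This gives \eqref{eq:rn} and the vanishing of $\eta_k$.

Next let a form on $K$ be given that satisfies \eqref{eq:rn}. If $\rho=0$ take $S=\kappa$. Otherwise write $K=K_0\oplus R$ with $R$ the radical, pick $C\subseteq\cV_0$ of dimension $\rho$, and let $\phi$ be the projection $K\oplus C\to C$. Extend $\kappa$ to a form $S$ on $K\oplus C$ that satisfies \eqref{eq:S}, vanishes on $K_0\times C$, and has rank $\nu$ on $R\times C$. Suppose $S(\cdot,v)=0$, and let $c=\phi(v)$. Pairing with $K_0$ gives $v-c\in R$, and pairing with $R$ gives $S(R,c)=0$. Then $S(c,c)=S(c,v)=0$, so $c=0$ since $\cV_0$ is anisotropic. Now $v\in R$ and $S(C,v)=0$, so $v=0$. Thus $S$ is nondegenerate, as required.

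Finally let $e\leq1$. If $\phi=0$ then $S=\kappa$. Alternating or skew-Hermitean forms of the same class are isometric, and in the symplectic case a similitude rescales $\kappa$ by any nonzero scalar. So the class determines the orbit. If $\phi\neq0$ then the type is $B_D$. Fix a generator $c$ of $\cV_0$, and pick $v\in x$ with $\phi(v)=c$ and $S(K_0,v)=0$. If $R\neq0$, then $R$ has a generator $v'$ with $S(v',v)=1$. By \eqref{eq:S}, the pair $S,\phi$ is now determined by $\kappa$.
\end{proof}

\section{The vector space $\cF$}
In this section we find a basis for $\cF$, and show that $\cF$ is a $\mathbb T$-module.

\begin{proposition}\label{prop:basis}
The functions $F_{d,k}$ with $0\leq k<\lambda_{d_5}$ form a basis for $\cF$. If $e\leq1$ then $\cF\supseteq\Fix(G)$. If $e>1$ then $\cF$ is not closed under pointwise multiplication.
\end{proposition}
\begin{proof}
Fix $d$ and put $n=d_5$. We view the $\eta_k$ $(0\leq k\leq n/2)$ as functions on the classes allowed by Lemma \ref{lem:forms}.

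In the symplectic case there is one class if $n$ is odd or zero. Otherwise there are two, hyperbolic and elliptic, and $\eta_1$ distinguishes them. In the quadratic case with $n$ odd, the classes are $(\rho,\nu)=(1,0)$ if $e\geq1$, and $(2,1)$ if $e=2$ and $n\geq3$. These have $\eta_1=[n-\rho]$. So in these cases there are $\lambda_n\leq2$ classes, and the $\eta_k$ with $k<\lambda_n$ form a basis for the functions on them.

There remain the Hermitean case, and the quadratic case with $n$ even. Here $\lambda_n=\min(\epsilon,\lfloor n/2\rfloor)+1$. Let $E$ be a nondegenerate $n$-dimensional space with a form of the same kind as $\kappa$. Then $K$ is isometric to $Y^\perp$, for a subspace $Y$ of $E$ that has dimension $\rho$ and a radical of dimension $\nu$. Fix an isotropic subspace $U$ of $E$ with dimension $k$. By double counting and Witt's theorem, $\eta_k(K)/\eta_k(E)$ is the proportion of the subspaces isometric to $Y$ that lie in $U^\perp$. Put $\xi=|U^\perp|=q^{n-k}$. The space $U^\perp$ has $\xi-1$ nonzero vectors. In the Hermitean case, $(1-q^{-1/2})(\xi-(-q^{1/2})^n)$ of them are nonisotropic. In the alternating case, $U^\perp$ has $(\xi-1)(\xi-q)$ ordered pairs of independent vectors, and $(1-q^{-1})(\xi^2-q^n)$ of these pairs are nonorthogonal. Hence
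\begin{align*}
\eta_k(K)=\eta_k(E)\,p_K(q^{n-k})\qquad\quad(0\leq k\leq n/2),
\end{align*}
where $p_K$ is a polynomial of degree $\rho$ that does not depend on $k$. Each $\rho\leq\min(\epsilon,n)$ occurs, and $\eta_k(E)\neq0$. By polynomial interpolation, the $\eta_k$ with $k<\lambda_n$ are linearly independent and span the rest. This proves the first assertion.

If $e\leq1$, then in every case the number of classes is $\lambda_n$. So $\cF$ contains every function of the profile and class, and $\cF\supseteq\Fix(G)$ by Lemma \ref{lem:forms}. If $e>1$, take $d=(D-2,0,0,0,2)$. On the triples with this profile $\eta_1$ takes three values, namely $0$, $1$, and either $q+1$ or $q^{1/2}+1$. Therefore $F_{d,1}^2$ is not a linear combination of $F_{d,0}$ and $F_{d,1}$, and is not in $\cF$.
\end{proof}

To compute the action of $A^{(1)}$ we use another spanning set for $\cF$.

\begin{definition}
For $y,z\in X$, a subspace $u$ of $y+z$ is {\it null} whenever $\kappa$ vanishes on $u\times u$. Equivalently, the subspaces $y_u=y\cap(u+z)$ and $z_u=z\cap(u+y)$ are orthogonal. The {\it shape} of $(u,y,z)$ is its isomorphism class as a triple of subspaces of the vector space $y+z$, ignoring all forms. For a shape $\omega$, let $\Phi_\omega(x,y,z)$ be the number of null $u\subseteq x\cap(y+z)$ such that $(u,y,z)$ has shape $\omega$.
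\end{definition}

A null subspace $u$ is isotropic, since $u\subseteq y_u+z_u$. By Lemma \ref{lem:three}, the shape is determined by the dimensions of $u$, $u\cap y$, $u\cap z$, $y\cap z$, and $u\cap y\cap z$. We write $|\omega|=\dim u$.

\begin{lemma}\label{lem:span}
The span of the functions $\Phi_\omega$ is $\cF$.
\end{lemma}
\begin{proof}
Define $\Psi_\omega$ like $\Phi_\omega$, but count only those $u$ that contain $(x\cap y)+(x\cap z)$. Such $u$ correspond to the subspaces of $K$ on which $\kappa$ vanishes. The shape of $(u,y,z)$ records exactly the profile of $(x,y,z)$ and the dimension of this subspace. So the nonzero $\Psi_\omega$ are the nonzero $F_{d,k}$.

If $u\subseteq x\cap(y+z)$ is null, then so is $\hat u=u+(x\cap y)+(x\cap z)$. The subspaces $u$ that give a fixed $\hat u$ are those with $u+(\hat u\cap y)+(\hat u\cap z)=\hat u$. The number of them with shape $\omega$ depends only on the shape of $(\hat u,y,z)$. Hence $\Phi_\omega-\Psi_\omega$ is a linear combination of the $\Psi_{\omega'}$ with $|\omega'|>|\omega|$. The two families therefore have the same span.
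\end{proof}

\begin{lemma}\label{lem:witt}
The isometry group of $\cV$ is transitive on the triples $(u,y,z)$ of a given shape with $u$ null.
\end{lemma}
\begin{proof}
Let $g:y+z\to y'+z'$ be a linear bijection that carries one such triple to another. Pick bases for $y_u$ and $z_u$ modulo $y\cap z$. As $y_u$ and $z_u$ are orthogonal, these extend to dual bases for $y$ and $z$ modulo $y\cap z$, in which the vectors from $y_u$ come first and those from $z_u$ come last. Extend their images under $g$ in the same way. The linear map that matches these bases and agrees with $g$ on $y\cap z$ is an isometry $y+z\to y'+z'$. It agrees with $g$ on $y_u+z_u\supseteq u$. Extend it by Witt's theorem.
\end{proof}

\begin{proposition}\label{prop:module}
The space $\cF$ is a $\mathbb T$-submodule of $V^{\otimes3}$, and $\Lambda\subseteq\cF$.
\end{proposition}
\begin{proof}
For an isotropic subspace $u$ of dimension $l$, the number of neighbors of $x$ that contain $u$ can be written as
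\begin{align*}
\bigl(q^e[D-l]-[l]\bigr)\chi(u\subseteq x)+\sum_{u'}\chi(u'\subseteq x),
\end{align*}
where $u'$ runs over the hyperplanes of $u$. Sum this over the null $u\subseteq y+z$ with shape $\omega$. Each $u'$ is null. By Lemma \ref{lem:witt}, the number of $u$ that contain a given $u'$ depends only on the shape of $(u',y,z)$. So $A^{(1)}\Phi_\omega$ is a linear combination of the $\Phi_{\omega'}$. By Lemmas \ref{lem:span} and \ref{lem:sym}, $\cF$ is invariant under each $A^{(r)}$. The profile determines the three distances, so $\cF$ is invariant under each $A^{*(r)}$. Finally, $\cF$ contains the constant function $\sum_dF_{d,0}=1$.
\end{proof}

\section{The fundamental module for a dual polar graph}
It remains to show that $\cF\subseteq\Lambda'$. We do this by counting vertices on geodesics. Say that a vertex $y'$ is {\it between} $y$ and $z$ whenever $\partial(y,y')+\partial(y',z)=\partial(y,z)$.

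\begin{lemma}\label{lem:between}
A vertex $y'$ is between $y$ and $z$ if and only if $y'=(y'\cap y)+(y'\cap z)$. These vertices correspond bijectively to the subspaces $w$ with $y\cap z\subseteq w\subseteq y$, via $w=y'\cap y$ and $y'=w+(z\cap w^\perp)$.
\end{lemma}
\begin{proof}
We have
\begin{align*}
\partial(y,y')+\partial(y',z)=2D-\dim\bigl((y'\cap y)+(y'\cap z)\bigr)-\dim(y'\cap y\cap z).
\end{align*}
This equals $\partial(y,z)$ if and only if $y'=(y'\cap y)+(y'\cap z)$ and $y'\supseteq y\cap z$. The first condition implies the second, since it makes $y\cap z$ orthogonal to $y'$. The bijection comes from the perfect pairing of $y/(y\cap z)$ and $z/(y\cap z)$.
\end{proof}

\begin{proposition}\label{prop:words}
We have $\cF\subseteq\Lambda'$.
\end{proposition}
\begin{proof}
Fix $d$ and $k$ with $2k\leq d_5$. Let $h,i,j$ be the values of $\partial(y,z)$, $\partial(z,x)$, $\partial(x,y)$ for the profile $d$, and put $c=d_4$. We show that $F_{d,k}\in\Lambda'$, by induction on $(h,d_1,k)$ in lexicographic order. Let $f(x,y,z)$ be the $(y,z)$-entry of
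\begin{align*}
E^*_jA_cE^*_{j+c}A_kE^*_{j+c-k}A_{h-c-k}E^*_i,
\end{align*}
where $E_l^*=E_l^*(x)$. Then $f\in\Lambda'$, and so $f\in\cF$ by Proposition \ref{prop:module}. We have $f(x,y,z)=0$ unless $\partial(x,y)=j$, $\partial(x,z)=i$, and $\partial(y,z)\leq h$.

Consider a triple with distances $h,i,j$. Then $f(x,y,z)$ counts the pairs of vertices $y',y''$ such that:
\begin{enumerate}
\item[(a)] $\partial(y,y')=c$, $y'$ is between $y$ and $z$, and $y$ is between $x$ and $y'$;
\item[(b)] $\partial(y',y'')=k$, $y''$ is between $y'$ and $z$, and $y''$ is between $y'$ and $x$.
\end{enumerate}
By (a), the subspace $x\cap y'$ has dimension $D-j-c=d_1$ and contains $x\cap y\cap z$. So $f(x,y,z)=0$ if $\dim(x\cap y\cap z)>d_1$. Suppose now that $\dim(x\cap y\cap z)=d_1$. Then the profile is $d$, and $x\cap y'=x\cap y\cap z$.

Put $w=y'\cap y$. By Lemma \ref{lem:between}, condition (a) says that $w/(y\cap z)$ is a complement to the $c$-dimensional image of $x\cap y$ in $y/(y\cap z)$. So there are $q^{c(h-c)}$ choices for $y'$. For each of them $y'+z=w+z$, and hence
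\begin{align*}
x\cap(y+z)=(x\cap y)+\bigl(x\cap(y'+z)\bigr),\qquad (x\cap y)\cap(y'+z)=x\cap y\cap z.
\end{align*}
Therefore inclusion induces a bijection $K(x,y',z)\to K(x,y,z)$. It preserves the Maslov forms, since for $v\in w+z$ we may take $v_{y'}=v_y\in w$.

Fix $y'$. The vertices $y''$ between $x$ and $y'$ at distance $k$ from $y'$ are the subspaces $u+(y'\cap u^\perp)$, where $x\cap y'\subseteq u\subseteq x$ and $\dim u=d_1+k$. We claim that $y''$ is between $y'$ and $z$ if and only if $u$ is a null subspace of $y'+z$. If $y''=(y''\cap y')+(y''\cap z)$, then every subspace of $y''$ is null. Conversely, if $u$ is null then $y'_u\subseteq y'\cap u^\perp\subseteq y''$, and so $z_u\subseteq u+y'_u\subseteq y''$. As $u\subseteq y'_u+z_u$, we get $y''=(y''\cap y')+(y''\cap z)$. The claim is proved.

So the number of $y''$ satisfying (b) is the number of $k$-dimensional subspaces of $(x\cap(y'+z))/(x\cap y')$ on whose image in $K(x,y',z)$ the Maslov form vanishes. The kernel of the map onto $K(x,y',z)$ has dimension $d_3$. The number of $k$-dimensional subspaces with a given $l$-dimensional image depends only on $d_3,k,l$, and is $q^{kd_3}$ for $l=k$.

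Recall that $f\in\cF$, and that the $F_{d',l}$ with different $d'$ have disjoint supports. We conclude that $f-q^{c(h-c)+kd_3}F_{d,k}$ is a linear combination of functions $F_{d',l}$ that come earlier in the induction. Hence $F_{d,k}\in\Lambda'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polar}]
By Lemma \ref{lem:slice} and Propositions \ref{prop:module}, \ref{prop:words}, we have $\Lambda'=\Lambda=\cF$. Since $G$ is transitive on $X$, Lemma \ref{lem:slice} gives (ii). Proposition \ref{prop:basis} gives (iii) and the basis in (i). Finally
\begin{align*}
\sum_{n\geq0}\lambda_nt^n=\frac{1+t+\cdots+t^{2e}}{1-t^2},
\end{align*}
and each of $d_1,\ldots,d_4$ contributes a factor $(1-t)^{-1}$. This yields \eqref{eq:gf}.
\end{proof}

\section{Directions for future research}
The graphs in Theorem \ref{thm:twist} are not vertex-transitive, and our results leave the following question open.

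\begin{problem}
Does (B) imply (K)? In particular, does (K) hold for every distance-transitive $Q$-polynomial graph?
\end{problem}

The bilinear, alternating, and Hermitean forms graphs are distance-transitive translation schemes, so by Section 4 they satisfy both (K) and (B).

\begin{problem}
Find $\Lambda$ for these graphs. For fixed $D$, is $\dim\Lambda$ bounded as $q$ grows?
\end{problem}

\end{document}
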